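\documentclass[12pt,reqno]{amsproc}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\begin{document}

\centerline{\Large\bf Short Proofs of Two Theorems on MF Algebras}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract: } Hadwin and Shen proved that the MF property is
preserved by maximal tensor products with $C^*(F_n)$ and by crossed products by
almost periodic actions of the integers. We give short proofs of both theorems.
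The first rests on the observation that an ultraproduct of matrix algebras
contains every compact operator on the corresponding ultraproduct of Hilbert
spaces. The second is an explicit embedding by diagonal matrices and cyclic
shifts.

\vspace{0.2cm}
\noindent{\bf Keywords:} MF algebras, ultraproducts, maximal tensor product,
crossed product

\vspace{0.2cm}
\noindent{\bf 2020 Mathematics Subject Classification:} Primary 46L05,
Secondary 46L06, 46L55

\section{Introduction}

Blackadar and Kirchberg's MF algebras \cite{BK} are the separable
C$^*$-algebras whose elements can be modelled by matrices so that the norms of
finitely many given $*$-polynomials are almost preserved. Every separable
quasidiagonal C$^*$-algebra has this property, and by Haagerup and
Thorbj{\o}rnsen \cite{HT} so does the reduced C$^*$-algebra of a free group.

One reason to look for MF algebras comes from extension theory: a unital MF
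algebra which is not quasidiagonal has a Brown--Douglas--Fillmore semigroup
which is not a group. Hadwin and Shen \cite{HS} produced many such algebras from
two permanence theorems, numbered 3.1 and 4.2 in their paper. Our purpose is to
give simpler proofs of both. The first concerns tensor products.

\vspace{0.2cm}
\noindent{\bf Theorem 3.1: } If $\B$ is a unital separable MF algebra and
$1\le n\le\infty$, then $C^*(F_n)\otimes_{max}\B$ is an MF algebra.
\vspace{0.2cm}

The proof in \cite{HS} passes to a quasidiagonal algebra, applies Voiculescu's
theorem, and estimates the commutators of unitary dilations. The simplest proof
we know of in the literature is Shulman's \cite[Section 5]{Sh2}. It starts from
her characterization of MF algebras by asymptotic liftings of representations
\cite{Sh1}, which is in turn based on Hadwin's lifting theorem for residually
finite dimensional algebras \cite{Ha}. The free generators are then lifted by
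means of a quasicentral approximate unit, a unitary dilation and Pedersen's
commutator inequality for square roots.

Our proof needs no lifting theorem, no dilation of the generators and no form
of Voiculescu's theorem. A Hahn--Banach argument places any separable
representation of $\B$ inside a matrix ultraproduct, and this ultraproduct
contains the compact operators. So if a free generator acts as $\exp(ih)$, we
may simply replace it by $\exp(i\,e_khe_k)$, where $(e_k)$ is a quasicentral
approximate unit of the compacts. The second theorem concerns crossed products.

\vspace{0.2cm}
\noindent{\bf Theorem 4.1: } Let $\alpha$ be an automorphism of a unital
separable MF algebra $\A$. If $\|\alpha^{n_j}(a)-a\|\to0$ for all $a\in\A$ and
some integers $0\le n_1<n_2<\cdots$, then $\A\rtimes_\alpha\Z$ is an MF algebra.
\vspace{0.2cm}

In \cite{HS} this is proved for finitely generated $\A$, by compressing the
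regular representation with the projections of Pimsner and Voiculescu \cite{PV}.
Li and Orfanos \cite{LO} extended that method to amenable residually finite
groups and noted that separability is enough. General criteria for a reduced
crossed product to be MF are given in \cite{KN} and \cite{RS}. We write down an
embedding into an ultraproduct of the algebras $\M_{n_j}(\A)$, and read off its
injectivity from one matrix entry.

Several of the ideas are borrowed. That a quasicentral approximate unit turns
exact commutation into asymptotic commutation is central to \cite{Sh2}, and such
units were used for quasidiagonality by Voiculescu \cite{Vo}. Deforming the free
generators inside the commutant is the idea behind Brown and Ozawa's proof that
$C^*(F_n\times F_n)$ is quasidiagonal \cite[Proposition 7.4.5]{BO}. The density
step in Lemma 3.1 is Fell's classical argument \cite{Fe}. Lemma 3.2 plays the
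role of the approximation of representations in \cite[Lemma 2.3]{HS} and
\cite{Sh1}; our contribution is to state it in terms of compact operators, which
shortens both its proof and its use. The diagonal matrices and cyclic shifts of
section 4 are a familiar device, going back at least to the rotation algebras
\cite{PV}, and that argument may well be known to experts.

Section 2 collects standard facts. Theorem 3.1 is proved in section 3 and
Theorem 4.1 in section 4. These two sections are independent of each other.

\section{Notation and Preliminaries}

We write $\K(\Hh)$ for the compact operators on a Hilbert space $\Hh$, and
$F_n$ for the free group on generators $g_1,g_2,\ldots$, of which there are $n$.
Fix a free ultrafilter $\omega$ on $\mathbb N$. The ultraproduct
$\prod_\omega\A_k$ of C$^*$-algebras $\A_k$ consists of the classes $[a_k]$ of
bounded sequences, with $\|[a_k]\|=\lim_\omega\|a_k\|$. When $\A_k=\A$ for all
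$k$ we denote it by $\A^\omega$. The ultraproduct $\prod_\omega\Hh_k$ of Hilbert
spaces is formed in the same way, with
$\langle[\xi_k],[\eta_k]\rangle=\lim_\omega\langle\xi_k,\eta_k\rangle$.

\begin{definition}
A separable C$^*$-algebra is MF if, for some positive integers $d_k$, it is
isomorphic to a subalgebra of $\prod_k\M_{d_k}(\C)/\sum_k\M_{d_k}(\C)$, the
bounded sequences modulo the null sequences. An arbitrary C$^*$-algebra is
called MF if all its separable C$^*$-subalgebras are.
\end{definition}

Clearly, if $\A$ is MF then so are its C$^*$-subalgebras and the algebras
$\M_d(\A)$. The next lemma is also standard (see \cite{BK} and
\cite[Section 3]{RS}); we recall the argument.

\begin{lemma}
An ultraproduct of MF algebras is MF. A unital separable MF algebra embeds
unitally in some $\prod_\omega\M_{d_k}(\C)$.
\end{lemma}

\begin{proof}
We check that $\A$ is MF if and only if the following holds.
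\begin{quote}
$(*)$ Given a finite tuple $a$ in $\A$, finitely many $*$-polynomials $P$
without constant term, and $\epsilon>0$, some tuple $x$ of matrices satisfies
$\big|\|P(x)\|-\|P(a)\|\big|<\epsilon$ for all these $P$.
\end{quote}
If $\A$ is MF, then $a$ lifts to matrix tuples $x^{(k)}$ with
$\|P(a)\|=\limsup_k\|P(x^{(k)})\|$. Take $x=x^{(k)}\oplus\cdots\oplus x^{(l)}$,
with first $k$ and then $l$ large. Conversely, let $\A$ be separable and satisfy
$(*)$. Applying $(*)$ to more and more terms of a dense sequence $a=(a_j)$, and
to more and more rational polynomials, we get matrices $x_j^{(k)}$ with
$\lim_k\|P(x^{(k)})\|=\|P(a)\|$ for every $P$. Then $a_j\mapsto(x_j^{(k)})_k$
embeds $\A$ both in $\prod_k\M_{d_k}(\C)/\sum_k\M_{d_k}(\C)$ and in
$\prod_\omega\M_{d_k}(\C)$.

Condition $(*)$ passes to ultraproducts, since
$\|P([a^{(k)}])\|=\lim_\omega\|P(a^{(k)})\|$. To make an embedding unital, lift
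the image of $1$ to a sequence of projections and cut down by them.
\end{proof}

We also use the existence of quasicentral approximate units \cite{Ar}.

\begin{lemma}
Let $\Hh$ be a separable Hilbert space and $\B\subseteq B(\Hh)$ a separable
C$^*$-algebra. There are compact operators $0\le e_k\le1$ such that $e_k\to1$
strongly and $\|e_kb-be_k\|\to0$ for all $b\in\B$.
\end{lemma}

The last lemma of this section is needed only for the corollaries.

\begin{lemma}
If a unital separable MF algebra $\A$ contains a copy of $C_r^*(F_m)$ with
$m\ge2$, then $Ext(\A)$ is not a group.
\end{lemma}

\begin{proof}
A unital separable MF algebra whose $Ext$ is a group is quasidiagonal \cite{Br}.
Quasidiagonality passes to subalgebras, and it fails for $C_r^*(F_m)$ by
\cite{Ro}.
\end{proof}

\section{Tensor products of MF Algebras}

Two lemmas precede the theorem. The first says that states of an MF algebra come
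from states of the approximating matrix algebras.

\begin{lemma}
Let $\B$ be a separable C$^*$-subalgebra of $\prod_\omega\M_{d_k}(\C)$
containing the unit, and let $\varphi$ be a state of $\B$. There are states
$\varphi_k$ of $\M_{d_k}(\C)$ such that $\varphi(b)=\lim_\omega\varphi_k(b_k)$
for all $b=[b_k]\in\B$.
\end{lemma}

\begin{proof}
The states of $\B$ having this form make up a convex set $S$. A positive
$b\in\B$ has positive representatives $b_k$, and choosing states with
$\psi_k(b_k)=\|b_k\|$ gives $\psi\in S$ with $\psi(b)=\|b\|\ge\varphi(b)$. Adding
scalars, we see that no self-adjoint element separates $\varphi$ from $S$. By the
Hahn--Banach theorem, $\varphi$ is in the weak$^*$ closure of $S$.

Choose a dense sequence $b^j=[b^j_k]$, $j\ge1$, in the unit ball of $\B$, with
$\|b_k^j\|\le1$. Let $\varphi_k$ minimize the continuous function
$$
\Delta_k(\theta)=\sum_j2^{-j}\,|\theta(b_k^j)-\varphi(b^j)|
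$$
on the compact state space of $\M_{d_k}(\C)$. If $\psi\in S$ comes from states
$\psi_k$, then
$$
\lim_\omega\Delta_k(\varphi_k)\le\lim_\omega\Delta_k(\psi_k)
=\sum_j2^{-j}\,|\psi(b^j)-\varphi(b^j)|.
$$
The right side can be made arbitrarily small. Hence
$\lim_\omega\varphi_k(b^j_k)=\varphi(b^j)$ for all $j$, and the lemma follows by
density.
\end{proof}

\begin{lemma}
Let $\pi$ be a unital representation of a unital separable MF algebra $\B$ on a
separable Hilbert space $\Hh$. There are a Hilbert space $\Ll\supseteq\Hh$, an
MF algebra $\Q$ with $\C1+\K(\Ll)\subseteq\Q\subseteq B(\Ll)$, and a unital
$*$-homomorphism $\sigma:\B\to\Q$ such that $\sigma(b)|_{\Hh}=\pi(b)$ for all
$b\in\B$.
\end{lemma}

\begin{proof}
Embed $\B$ unitally in $\prod_\omega\M_{d_k}(\C)$, and put
$$
\Ll_k=\C^{d_k}\otimes\C^{d_k}\otimes\C^k,\qquad
\Ll=\prod\nolimits_\omega\Ll_k,\qquad
\Q=\prod\nolimits_\omega B(\Ll_k),
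$$
and $\sigma([b_k])=[b_k\otimes1\otimes1]$. The algebra $\Q$ is MF by Lemma 2.1.
It acts on $\Ll$ by $[a_k][\xi_k]=[a_k\xi_k]$, and the action is isometric
because each $a_k$ attains its norm. For $\xi=[\xi_k]$ and $\eta=[\eta_k]$, the
element $[\langle\,\cdot\,,\eta_k\rangle\xi_k]$ of $\Q$ acts as the rank one
operator $\langle\,\cdot\,,\eta\rangle\xi$. Thus $\K(\Ll)\subseteq\Q$.

Split $\Hh$ into countably many orthogonal cyclic subspaces for $\pi$, with
cyclic unit vectors $\xi_1,\xi_2,\ldots$. Every state of $\M_d(\C)$ has the form
$a\mapsto\langle(a\otimes1)\zeta,\zeta\rangle$ for a unit vector
$\zeta\in\C^d\otimes\C^d$. So Lemma 3.1 provides unit vectors $\zeta_{j,k}$ with
$$
\langle\pi(b)\xi_j,\xi_j\rangle
=\lim_{k\to\omega}\langle(b_k\otimes1)\zeta_{j,k},\zeta_{j,k}\rangle,
\qquad b=[b_k]\in\B.
$$
Let $\eta_j\in\Ll$ have $k$-th coordinate $\zeta_{j,k}\otimes\delta_j$ for
$k\ge j$, where $\delta_1,\ldots,\delta_k$ is the standard basis of $\C^k$. Then
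$\langle\sigma(b)\eta_j,\eta_l\rangle=\langle\pi(b)\xi_j,\xi_l\rangle$ for all
$b,j,l$, both sides being zero when $j\ne l$. Therefore
$\pi(b)\xi_j\mapsto\sigma(b)\eta_j$ extends to an isometry $\Hh\to\Ll$
intertwining $\pi$ and $\sigma$. Identify $\Hh$ with its image.
\end{proof}

\begin{theorem}
If $\B$ is a unital separable MF algebra and $1\le n\le\infty$, then
$C^*(F_n)\otimes_{max}\B$ is an MF algebra.
\end{theorem}

\begin{proof}
Represent $\D=C^*(F_n)\otimes_{max}\B$ faithfully and unitally on a separable
Hilbert space $\Hh$, so that $g\otimes b$ acts as $u(g)\pi(b)$ for commuting
representations $u$ of $F_n$ and $\pi$ of $\B$. By the Borel functional calculus
in the von Neumann algebra $\pi(\B)'$, we have $u(g_j)=\exp(ih_j)$ with
$h_j=h_j^*\in\pi(\B)'$.

Take $\Ll$, $\Q$, $\sigma$ from Lemma 3.2, and take $e_k\in\K(\Hh)$ from Lemma
2.2 applied to $\pi(\B)$. With respect to $\Ll=\Hh\oplus\Hh^\perp$, set
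$$
x_{j,k}=e_kh_je_k\oplus0\ \in\ \K(\Ll)\subseteq\Q,
$$
and define unitary representations $u_k$ of $F_n$ in $\Q$ by
$u_k(g_j)=\exp(ix_{j,k})$. Since $\Hh$ reduces $\sigma$ and $h_j$ commutes with
$\pi(\B)$,
$$
\|x_{j,k}\sigma(b)-\sigma(b)x_{j,k}\|
\le2\|h_j\|\,\|e_k\pi(b)-\pi(b)e_k\|\longrightarrow0
\qquad(k\to\infty).
$$
Hence in $\Q^\omega$ the unitaries $[u_k(g_j)]=\exp(i[x_{j,k}])$ commute with
the constant sequences $\sigma(b)$. The universal property of $\D$ gives a
$*$-homomorphism
$$
\Phi:\D\to\Q^\omega,\qquad\Phi(g\otimes b)=[u_k(g)\sigma(b)].
$$

The bounded sequence $e_kh_je_k$ tends strongly to $h_j$. By the exponential
series, $u_k(g_j)^{\pm1}|_{\Hh}\to u(g_j)^{\pm1}$ strongly, and so
$u_k(g)|_{\Hh}\to u(g)$ strongly for every $g\in F_n$. For a finite sum
$y=\sum_gg\otimes b_g$ and a unit vector $\xi\in\Hh$, it follows that
$$
\|y\xi\|=\lim_k\Big\|\sum_gu_k(g)\sigma(b_g)\xi\Big\|\le\|\Phi(y)\|.
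$$
Such sums are dense in $\D$, so $\Phi$ is isometric. As $\Q^\omega$ is MF by
Lemma 2.1, so is $\D$.
\end{proof}

Since $C_r^*(F_m)$ is MF \cite{HT}, Theorem 3.1 and Lemma 2.3 recover the
following example from \cite{HS}.

\begin{corollary}
For $m,n\ge2$, the algebra $C^*(F_n)\otimes_{max}C_r^*(F_m)$ is MF and its $Ext$
semigroup is not a group.
\end{corollary}

\section{Crossed Products}

Let $\alpha$ be an automorphism of a unital C$^*$-algebra $\A$. The crossed
product $\A\rtimes_\alpha\Z$, in which full and reduced norms agree, is the
universal C$^*$-algebra generated by $\A$ and a unitary $u$ with
$uau^*=\alpha(a)$. Averaging the dual action of the circle gives the usual
conditional expectation $E$ onto $\A$, with $E(\sum_la_lu^l)=a_0$. It is
faithful: $E(x^*x)=0$ implies $x=0$.

\begin{theorem}
Let $\alpha$ be an automorphism of a unital separable MF algebra $\A$. If
$\|\alpha^{n_j}(a)-a\|\to0$ for all $a\in\A$ and some integers
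$0\le n_1<n_2<\cdots$, then $\A\rtimes_\alpha\Z$ is an MF algebra.
\end{theorem}

\begin{proof}
We may assume $n_1\ge1$. Define $\pi_n:\A\to\M_n(\A)$ by
$$
\pi_n(a)=\operatorname{diag}\big(a,\alpha^{-1}(a),\ldots,\alpha^{1-n}(a)\big),
$$
and let $S_n\in\M_n(\A)$ be the cyclic shift, which moves each coordinate to the
next one. The diagonal matrices $S_n\pi_n(a)S_n^*$ and $\pi_n(\alpha(a))$ can
differ only in their first entries, which are $\alpha^{1-n}(a)$ and $\alpha(a)$.
Thus
$$
\|S_n\pi_n(a)S_n^*-\pi_n(\alpha(a))\|=\|a-\alpha^n(a)\|.
$$
This tends to zero along $n=n_j$, so there is a $*$-homomorphism
$$
\Phi:\A\rtimes_\alpha\Z\to\prod\nolimits_\omega\M_{n_j}(\A),\qquad
\Phi(a)=[\pi_{n_j}(a)],\quad\Phi(u)=[S_{n_j}].
$$
Let $x=\sum_{|l|\le N}a_lu^l$. For $n>N$, the upper left entry of
$\sum_{|l|\le N}\pi_n(a_l)S_n^l$ is $a_0$. Hence $\|E(x)\|\le\|\Phi(x)\|$, and by
continuity this holds for all $x\in\A\rtimes_\alpha\Z$. If $\Phi(x)=0$, then
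$E(x^*x)=0$, so $x=0$. Therefore $\Phi$ is injective, and its target is MF by
Lemma 2.1.
\end{proof}

We conclude with another example from \cite{HS}.

\begin{corollary}
Let $\lambda\in\C$ with $|\lambda|=1$, and let $\alpha$ be the automorphism of
$C_r^*(F_2)$ which multiplies both canonical generators by $\lambda$. Then
$C_r^*(F_2)\rtimes_\alpha\Z$ is MF and its $Ext$ semigroup is not a group.
\end{corollary}

\begin{proof}
Choose $n_1<n_2<\cdots$ with $\lambda^{n_j}\to1$. Then $\alpha^{n_j}$ converges
pointwise to the identity, and \cite{HT}, Theorem 4.1 and Lemma 2.3 apply.
\end{proof}

\end{document}
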